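\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\FQ{F^{\Q}}

\title{On two-dimensional representations of free $\Q$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is an open problem whether free $\Q$-groups are linear. We do not solve this problem in general, but we settle it in dimension two. A nonabelian free $\Q$-group does not embed in $\GL_2(R)$ for any commutative ring $R$, and two square roots already obstruct such an embedding. The obstruction also gives a pro-$p$ identity in closed form for $2\times2$ congruence subgroups when $p$ is odd. In the other direction, we prove that every finitely generated subgroup of a free $\Q$-group has a fully residually free subgroup of finite index, and so virtually embeds in $\SL_2(\C)$.
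\end{abstract}

\section{Introduction}

Let $F$ be a nonabelian free group. This paper asks how much of the linearity of $F$ survives when roots of its elements are adjoined.

A group is a {\em $\Q$-group} if each of its elements has exactly one $n^{\text{th}}$ root for every $n\geq 1$. Baumslag \cite{BaumslagRoots} constructed the {\em free $\Q$-group} $\FQ$. It contains $F$, and every homomorphism from $F$ to a $\Q$-group extends uniquely to $\FQ$. Kapovich asked whether $\FQ$ is linear \cite[Problem F13]{Problems}. Jaikin-Zapirain \cite{Jaikin} proved that $\FQ$ is residually torsion-free nilpotent and, using work of Wise, that its finitely generated subgroups are linear. That argument gives no common bound on the dimensions, and such a bound is what Kapovich's question requires.

Since $F$ embeds in $\SL_2(\C)$ and a generic $2\times 2$ matrix has roots of all orders, dimension two is the first case to consider. Our first theorem rules it out. Fix two elements $a$ and $b$ of a basis for $F$, and let $P<\FQ$ be the subgroup generated by
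$$a,\quad b,\quad (ab^2a)^{1/2},\quad (ab^4a)^{1/2}.$$

\begin{theorem}\label{theorem:nonlinear}
For every commutative ring $R$, the group $P$ admits no injective homomorphism to $\GL_2(R)$. In particular, $\FQ$ admits none.
\end{theorem}
\noindent
Theorem \ref{theorem:nonlinear} is proved in \S\ref{section:nonlinear}.

\begin{remark}
This falls short of answering Kapovich's question. Our argument uses a symmetry special to pairs of $2\times2$ matrices, and we obtain no information about $\GL_n$ for $n\geq3$.
\end{remark}

The proof rests on the following relation, which is established in \S\ref{section:relation}.

\begin{theorem}\label{theorem:relation}
Let $K$ be a field, and let $a,b\in\GL_2(K)$ generate a free group of rank $2$. For $k=1,2$, let $s_k\in\GL_2(K)$ be any matrix with $s_k^2=ab^{2k}a$, and set $g_k=s_k^{-1}ab^k$. Then $g_1^2$ and $g_2^2$ commute.
\end{theorem}

\begin{remark}
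The ingredients of Theorem \ref{theorem:relation} are classical. The matrix $ab-ba$ and the symmetry that it defines were used by J{\o}rgensen \cite{Jorgensen}. When $a$ and $b$ are positive definite real symmetric matrices and $s_k$ is the positive root, $g_k$ is the rotation in the polar decomposition of $ab^k$. This rotation is known in relativity as a Thomas rotation \cite{Ungar}.
\end{remark}

For an odd prime $p$, every element $g$ of a pro-$p$ group has a unique square root, and this root lies in the closed subgroup generated by $g$. The expression
$$\omega(a,b)=\big[\,(ab^2a)^{-1/2}ab,\ (ab^4a)^{-1/2}ab^2\,\big]$$
can therefore be evaluated in any pro-$p$ group.

\begin{theorem}\label{theorem:prop}
Let $p$ be an odd prime. Then $\omega(a,b)\neq1$ in the free pro-$p$ group on $a$ and $b$. However, if $R$ is a complete Noetherian local ring whose residue field $R/\mathfrak m$ is finite of characteristic $p$, then $\omega$ vanishes identically on $\ker(\GL_2(R)\to\GL_2(R/\mathfrak m))$.
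\end{theorem}
\noindent
Theorem \ref{theorem:prop} is proved in \S\ref{section:prop}. The existence of some identity of this kind is a theorem of Zubkov \cite{Zubkov}; see \cite{BenEzraZelmanov} for work on the case $p=2$. What Theorem \ref{theorem:prop} adds is that the identity can be taken to be a finite expression. Consequently, two generic $2\times2$ matrices already fail to generate a free object among groups with exponents in $\Z[1/2]$ or $\Z_p$, before any closure is taken.

\begin{remark}
The recent preprint \cite{Preprint} announces that nonabelian free pro-$p$ groups are not linear of degree two. We have not compared its argument with ours, and it may overlap with Theorems \ref{theorem:nonlinear} and \ref{theorem:prop}.
\end{remark}

Our last theorem shows that no two-dimensional obstruction survives in subgroups of finite index. Recall that a group $L$ is {\em fully residually free} if, for every finite set of nontrivial elements of $L$, some homomorphism from $L$ to a free group kills none of them.

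\begin{theorem}\label{theorem:virtual}
Every finitely generated subgroup of $\FQ$ has a fully residually free subgroup of finite index.
\end{theorem}

\begin{corollary}\label{corollary:virtual}
Every finitely generated subgroup of $\FQ$ has a subgroup of finite index that embeds in $\SL_2(\C)$.
\end{corollary}
\noindent
Both are proved in \S\ref{section:virtual}. Inducing representations from the finite-index subgroup recovers the linearity over $\C$ of finitely generated subgroups of $\FQ$, without using Wise's work. The proof of Theorem \ref{theorem:virtual} follows the pattern of Baumslag's proof \cite{BaumslagProducts} that doubles of free groups along maximal cyclic subgroups are residually free.

\section{Representations of dimension two}

This section contains the proofs of Theorems \ref{theorem:nonlinear}, \ref{theorem:relation} and \ref{theorem:prop}.

\subsection{The relation}\label{section:relation}

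For a $2\times2$ matrix $x$, write $\bar x=\tr(x)I-x$. The map $x\mapsto\bar x$ is linear and reverses products, and $x\bar x=\det(x)I$. We also use the fact that the centralizer of a nonscalar $2\times2$ matrix $x$ over a field $K$ is the commutative algebra $KI+Kx$.

\begin{proof}[Proof of Theorem \ref{theorem:relation}]
Set $j=ab-ba$. We have
$$\det(j)=\det(ab)\,\big(2-\tr(aba^{-1}b^{-1})\big).$$
The right side vanishes only if $a$ and $b$ have a common eigenvector over the algebraic closure of $K$. That would make $\langle a,b\rangle$ solvable, so $j$ is invertible. Define
$$x^\ast=j\,\bar x\,j^{-1}.$$
This map is linear, fixes $I$, and reverses products.

Both $j$ and $aj=a^2b-aba$ have trace zero. Therefore
$$-aj=\overline{aj}=\bar j\,\bar a=-j\bar a,$$
which says that $a^\ast=a$. In the same way $b^\ast=b$. It follows that $j$ is not scalar. Indeed, if it were, then $a=\bar a$, and $a^2=\det(a)I$ would commute with $b$.

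Fix $k\in\{1,2\}$ and put $w=ab^{2k}a$. Then $w^\ast=w$. The matrix $w$ is not scalar, since it does not commute with $a$. As $s_k$ commutes with $w$, it lies in $KI+Kw$, and so $s_k^\ast=s_k$. Hence
$$g_kg_k^\ast=s_k^{-1}ab^k\cdot b^ka\,s_k^{-1}=s_k^{-1}ws_k^{-1}=I.$$
Substituting $\bar g_k=\det(g_k)g_k^{-1}$, we can rewrite this as
$$\det(g_k)\,g_kjg_k^{-1}=j.$$
Taking determinants gives $\det(g_k)^2=1$. Thus $g_kjg_k^{-1}=\pm j$, and $g_k^2$ commutes with $j$. Both $g_1^2$ and $g_2^2$ therefore lie in $KI+Kj$, so they commute.
\end{proof}

\subsection{An affine calculation}

To see that the relation fails in the free objects, we evaluate $g_1$ and $g_2$ in a group of affine maps.

\begin{lemma}\label{lemma:affine}
Let $A$ be a commutative ring, let $k\geq1$, and let $u\in A$ be such that $u$ and $1+u^k$ are units. Consider the maps $a(z)=z+1$ and $b(z)=uz$. There is a unique map of the form $s_k(z)=u^kz+c$ with $s_k^2=ab^{2k}a$. For this map, $s_k^{-1}ab^k$ is translation by
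$$\tau_k=\frac{1-u^k}{1+u^k}.$$
\end{lemma}
\begin{proof}
We have $ab^{2k}a(z)=u^{2k}z+1+u^{2k}$ and $s_k^2(z)=u^{2k}z+(1+u^k)c$. Hence $c=(1+u^{2k})/(1+u^k)$. Since $ab^k(z)=u^kz+1$, the map $s_k^{-1}ab^k$ is translation by $(1-c)u^{-k}=\tau_k$.
\end{proof}

\noindent
We will use that the rational function
\begin{equation}\label{eqn:ratio}
\frac{\tau_2}{\tau_1}=\frac{(1+u)^2}{1+u^2}
\end{equation}
is not constant.

\subsection{Free $\Q$-groups}\label{section:nonlinear}

We need the following part of the structure theory of $\FQ$. A subgroup $C<G$ is {\em malnormal} if $C\cap gCg^{-1}=1$ for all $g\in G\setminus C$.

\begin{lemma}[{\cite{BaumslagRoots,MyasnikovRemeslennikov}}]\label{lemma:centralizers}
The centralizer $C(x)$ of a nontrivial element $x\in\FQ$ is isomorphic to $\Q$ and is malnormal in $\FQ$.
\end{lemma}

\begin{lemma}\label{lemma:normal}
Let $G$ be a nonabelian subgroup of $\FQ$. Then $G$ has no nontrivial nilpotent normal subgroup, and any finite intersection of nontrivial normal subgroups of $G$ is nontrivial.
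\end{lemma}
\begin{proof}
Suppose that $N\lhd G$ is abelian and contains some $x\neq1$. Every $g\in G$ conjugates $x$ into $C(x)$, so $G<C(x)$ by malnormality. This is impossible because $G$ is nonabelian. Passing to centers gives the first claim.

If $N_1$ and $N_2$ are nontrivial normal subgroups with $N_1\cap N_2=1$, then they commute. Thus $N_1$ lies in the centralizer of a nontrivial element, so it is abelian. This contradicts the first claim, and the second claim follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:nonlinear}]
For $k=1,2$, set $g_k=(ab^{2k}a)^{-1/2}ab^k\in P$. We first show that $g_1^2$ and $g_2^2$ do not commute.

The maps $z\mapsto vz+c$ of $\R$ with $v>0$ form a $\Q$-group. Choose a transcendental number $u>0$. Map $\FQ$ to this group by sending $a$ and $b$ to the maps of Lemma \ref{lemma:affine} and the remaining basis elements to the identity. Then $g_k$ goes to translation by $\tau_k\neq0$, and $\tau_2/\tau_1$ is irrational by \eqref{eqn:ratio}. Hence $g_1$ and $g_2$ have no common nontrivial power. By Lemma \ref{lemma:centralizers}, their squares do not commute.

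Theorem \ref{theorem:relation} now shows that $P$ does not embed in $\GL_2(K)$ for any field $K$.

Suppose that $P<\GL_2(R)$ for a commutative ring $R$. Since $P$ is finitely generated, we may assume that $R$ is finitely generated, and hence Noetherian. Let $\mathfrak p_1,\ldots,\mathfrak p_r$ be its minimal primes. Their intersection $\mathfrak n$ is a nilpotent ideal, so the kernel $I+M_2(\mathfrak n)$ of
$$\GL_2(R)\longrightarrow\prod_{i=1}^r\GL_2(R/\mathfrak p_i)$$
is a nilpotent group. By the first part of Lemma \ref{lemma:normal}, the group $P$ injects into the product. By the second part, it injects into one of the factors. Passing to the fraction field of that $R/\mathfrak p_i$ gives a contradiction.
\end{proof}

\subsection{Pro-$p$ groups}\label{section:prop}

\begin{proof}[Proof of Theorem \ref{theorem:prop}]
Write $g_k=(ab^{2k}a)^{-1/2}ab^k$, so that $\omega=[g_1,g_2]$.

Suppose that $\omega=1$ in the free pro-$p$ group. Closed subgroups of a free pro-$p$ group are free pro-$p$ \cite[Corollary 7.7.5]{RibesZalesskii}, so $g_1$ and $g_2$ lie in a procyclic subgroup. Thus $g_1^\alpha=g_2^\beta$ for some $\alpha,\beta\in\Z_p$ that are not both zero.

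Let $A=\Z_p[[T]]$. The maps $z\mapsto vz+c$ with $c\in A$ and $v\equiv1\bmod(p,T)$ form a pro-$p$ group. Since $p$ is odd, Lemma \ref{lemma:affine} applies with $u=1+T$, and the square roots it produces belong to this group. We obtain $\alpha\tau_1=\beta\tau_2$ in $A$, which contradicts \eqref{eqn:ratio}. Hence $\omega\neq1$.

For the second assertion, let $\Lambda$ be the ring of power series over $\Z_p$ in the eight entries of two matrices $X$ and $Y$ of indeterminates. Set $a=I+X$ and $b=I+Y$. These matrices lie in the pro-$p$ group $\ker(\GL_2(\Lambda)\to\GL_2(\mathbb F_p))$. They generate a free group of rank $2$, because they specialize to the free generators
$$\begin{pmatrix}1&p\\0&1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}1&0\\p&1\end{pmatrix}.$$
By Theorem \ref{theorem:relation}, applied over the fraction field of $\Lambda$, the elements $g_1^2$ and $g_2^2$ commute. Each $g_k$ lies in the closed subgroup generated by $g_k^2$, so $\omega(a,b)=I$.

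Finally, any two elements of $\ker(\GL_2(R)\to\GL_2(R/\mathfrak m))$ are the images of $a$ and $b$ under a continuous homomorphism $\Lambda\to R$. Square roots in these pro-$p$ groups are unique, so this homomorphism respects them, and the theorem follows.
\end{proof}

\section{Subgroups of finite index}\label{section:virtual}

We now turn to Theorem \ref{theorem:virtual}. The proof uses two lemmas. The first comes from the construction of $\FQ$ as a union of amalgamated products.

\begin{lemma}[{\cite{BaumslagRoots,MyasnikovRemeslennikov}}]\label{lemma:tower}
Every finitely generated subgroup of $\FQ$ lies in the last term of a chain of subgroups $G_0<G_1<\cdots<G_r$ of $\FQ$ with the following properties. The group $G_0$ is finitely generated and free, and
$$G_{i+1}=G_i\ast_{w_i=t_i^{n_i}}\langle t_i\rangle,$$
where $n_i\geq2$ and $\langle w_i\rangle$ is the centralizer in $G_i$ of the nontrivial element $w_i$.
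\end{lemma}

The second is a standard form of a lemma of Baumslag \cite{BaumslagProducts}. We include its short proof.

\begin{lemma}\label{lemma:bigpowers}
Let $r\geq1$, and let $h_0,\ldots,h_r$ and $u_1,\ldots,u_r$ be elements of a free group, with each $u_e\neq1$. Assume that $u_e$ does not commute with $h_eu_{e+1}h_e^{-1}$ for $1\leq e<r$. Then
$$h_0u_1^{N_1}h_1\cdots u_r^{N_r}h_r\neq1$$
whenever all the $|N_e|$ are sufficiently large.
\end{lemma}
\begin{proof}
We may assume that the free group is finitely generated and nonabelian. Put
$$v_e=(h_0\cdots h_{e-1})u_e(h_0\cdots h_{e-1})^{-1}\quad\text{and}\quad h=h_0\cdots h_r.$$
The element in question is $v_1^{N_1}\cdots v_r^{N_r}h$. Consecutive $v_e$ do not commute, so they have no common fixed point on the boundary of the Cayley tree.

Choose a boundary point $\xi$ such that neither $\xi$ nor $h\xi$ is fixed by any $v_e$. Apply north--south dynamics to $v_r,\ldots,v_1$ in turn. As the $|N_e|$ tend to infinity, the point $v_1^{N_1}\cdots v_r^{N_r}h\xi$ approaches the set of fixed points of $v_1$. It is therefore eventually different from $\xi$.
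\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:virtual}]
Subgroups of fully residually free groups are fully residually free. By Lemma \ref{lemma:tower} and induction, it is therefore enough to prove the following. Suppose that $G<\FQ$ has a fully residually free subgroup of finite index, and that $\langle w\rangle$ is the centralizer in $G$ of some $w\neq1$. Then
$$G'=G\ast_{w=t^n}\langle t\rangle$$
also has a fully residually free subgroup of finite index.

Choose a fully residually free normal subgroup $L\lhd G$ of finite index, and let $m$ be the order of $w$ in $G/L$. Let $\gamma_1,\ldots,\gamma_k$ represent the double cosets $L\backslash G/\langle w\rangle$, and set $c_j=\gamma_jw^m\gamma_j^{-1}\in L$. We claim that for $h\in L$,
\begin{equation}\label{eqn:noncommuting}
[c_j,hc_{j'}h^{-1}]=1\quad\Longrightarrow\quad j=j'\ \text{ and }\ h\in\langle c_j\rangle.
\end{equation}
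Indeed, by Lemma \ref{lemma:centralizers} the hypothesis forces $\gamma_j^{-1}h\gamma_{j'}\in\langle w\rangle$. Thus $j=j'$, and $h$ lies in $L\cap\gamma_j\langle w\rangle\gamma_j^{-1}=\langle c_j\rangle$.

We next construct the required subgroup of $G'$. Let $X$ be a connected complex with fundamental group $G$. Form $X'$ from $X$, a circle $S$ and an annulus, by attaching one end of the annulus along $w$ and the other end along a loop of degree $n$ in $S$. Then $\pi_1(X')=G'$.

In the cover $\widetilde X\to X$ corresponding to $L$, the loop $w$ has $k$ elevations. Each has degree $m$, and they represent $c_1,\ldots,c_k$. In the cover $\widetilde S\to S$ of degree $nm$, the loop of degree $n$ has $n$ elevations. Each of these also has degree $m$ and runs once around $\widetilde S$.

Take copies $\widetilde X_1,\ldots,\widetilde X_n$ of $\widetilde X$ and copies $\widetilde S_1,\ldots,\widetilde S_k$ of $\widetilde S$. For each pair $(i,j)$, join the $j^{\text{th}}$ elevation in $\widetilde X_i$ to the $i^{\text{th}}$ elevation in $\widetilde S_j$ by an $m$-fold cover of the annulus. The result is a connected cover of $X'$ of degree $n[G:L]$.

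Let $H<G'$ be the fundamental group of this cover, based in $\widetilde X_1$. It is the fundamental group of a graph of groups on the complete bipartite graph with $n+k$ vertices. The vertex groups are $n$ copies of $L$ and the groups $\langle c_1\rangle,\ldots,\langle c_k\rangle$. The edge $(i,j)$ has group $\langle c_j\rangle$, mapped to both vertex groups by inclusion.

For each integer $N$, define $\phi_N\colon H\to L$ as follows. Map every vertex group to $L$ by inclusion, and send the edge $(i,j)$, oriented toward the cyclic vertex, to $c_j^{iN}$. This element centralizes the edge group, so $\phi_N$ is well defined.

Consider a nontrivial $x\in H$. If $x$ lies in the base copy of $L$, then $\phi_N(x)=x$. Otherwise, $x$ is represented by a reduced loop of positive length \cite[\S I.5]{Serre}. Say that the loop visits the copies $i_0,\ldots,i_r$ of $L$, and that it passes from $i_{e-1}$ to $i_e$ through the cyclic vertex $j_e$. After absorbing the elements of the cyclic vertex groups into the adjacent copies of $L$, we have
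$$\phi_N(x)=h_0\,c_{j_1}^{N(i_0-i_1)}\,h_1\cdots c_{j_r}^{N(i_{r-1}-i_r)}\,h_r,$$
where the $h_e\in L$ do not depend on $N$.

The edge groups at a cyclic vertex equal the vertex group, so reducedness gives $i_{e-1}\neq i_e$. It also gives $h_e\notin\langle c_{j_e}\rangle$ whenever $j_e=j_{e+1}$. By \eqref{eqn:noncommuting}, the commutators
$$[c_{j_e},h_ec_{j_{e+1}}h_e^{-1}]\qquad(1\leq e<r)$$
are therefore all nontrivial.

Now fix a finite set of nontrivial elements of $H$. Choose a homomorphism $\psi$ from $L$ to a free group that kills none of the following: the elements $c_j$, the finitely many commutators arising above, and the members of our set that lie in the base copy of $L$. By Lemma \ref{lemma:bigpowers}, for large $N$ the homomorphism $\psi\circ\phi_N$ kills no member of the set. Hence $H$ is fully residually free.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary:virtual}]
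A finite-index subgroup of a finitely generated group is finitely generated. By Theorem \ref{theorem:virtual}, it therefore suffices to recall the standard argument that a finitely generated, fully residually free group $H$ embeds in $\SL_2(\C)$.

The variety $\Hom(H,\SL_2(\C))$ has finitely many irreducible components. Suppose that each component has some nontrivial element of $H$ in the kernel of all of its points. Choose a homomorphism to a finitely generated free group that kills none of these finitely many elements, and embed that free group in $\SL_2(\C)$. The resulting representation lies on no component, which is absurd.

Hence there is a component on which each nontrivial element of $H$ is killed only along a proper subvariety. These countably many subvarieties do not cover the component, and any point outside them is a faithful representation.
\end{proof}

\end{document}
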